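# Nef classes and Fourier duality on abelian varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

On an abelian variety, a divisor or curve class is nef exactly when it is pseudoeffective. Debarre, Ein, Lazarsfeld and Voisin [DELV] discovered that this breaks down in intermediate codimension, by computing the relevant cones for two families of abelian varieties. This paper examines how far their conclusions extend. We determine all abelian varieties and codimensions in which there are nef classes that are not pseudoeffective. We also disprove the Fourier symmetry that holds in their examples and that they conjectured in general.

Let $B$ be a complex abelian variety of dimension $n$, and let $N^k(B)=N_{n-k}(B)\subseteq H^{2k}(B,\mathbf R)$ be the span of the algebraic classes. The cone $\operatorname{Psef}^k(B)$ is the closed convex cone generated by effective cycles, and $\operatorname{Nef}^k(B)$ is the dual of $\operatorname{Psef}_k(B)$. Three cones defined by positivity of constant forms lie between them:
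$$\operatorname{Psef}^k(B)\subseteq \operatorname{Strong}^k(B)\subseteq \operatorname{Semi}^k(B)\subseteq \operatorname{Weak}^k(B)\subseteq \operatorname{Nef}^k(B).$$

The two main theorems of [DELV] treat the powers of an elliptic curve with complex multiplication and the square of a very general abelian surface. In both cases
$$\operatorname{Psef}^k(B)=\operatorname{Strong}^k(B)\subsetneq \operatorname{Nef}^k(B)\qquad(2\le k\le n-2).\tag{$*$}$$
Rempel [Re] proved that $\operatorname{Psef}^k\ne\operatorname{Nef}^k$ in this range on every power $A^e$, $e\ge2$, of a very general principally polarized abelian variety. Our first result settles the question for all abelian varieties.

**Theorem A.** *Let $B$ be an abelian variety of dimension $n$, and let $2\le k\le n-2$. Then $\operatorname{Psef}^k(B)=\operatorname{Nef}^k(B)$ if and only if both of the following hold.*

*(a) $N^k(B)$ is spanned by products of divisor classes.*

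*(b) $B$ is isogenous to a product $B_0\times B_1\times\dots\times B_s$ with no nonzero homomorphisms between distinct factors, where $0\le\dim B_0\le3$, and each $B_i$ with $i\ge1$ is simple with endomorphism algebra a field or a totally definite quaternion algebra.*

For example, (b) fails as soon as $B$ has an isogeny factor $A\times A$ with $A$ of dimension at least two. This covers all the cases above, with no genericity assumption. Moreover, a single algebraic class outside the algebra generated by divisors forces $\operatorname{Psef}^k\neq\operatorname{Nef}^k$. By Markman's theorem [Ma], this applies to very general fourfolds of Weil type, which have Picard number one.

We turn to the equality in $(*)$. The Fourier transform $\alpha\mapsto\widehat\alpha$ is an isomorphism $N_k(B)\to N^k(\widehat B)$ that preserves strong positivity. It therefore preserves pseudoeffectivity in the examples of [DELV]. Their Conjecture 6.2 predicts that on every abelian variety it identifies $\operatorname{Psef}_k(B)$ with $\operatorname{Psef}^k(\widehat B)$, and likewise for the nef cones. This is true for $k=1$ and $k=n-1$.

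**Theorem B.** *Let $J$ be the Jacobian of the genus two curve $y^2=x^5-1$, and let $B=J^m$ with $m$ sufficiently large. Then $B$ contains an irreducible threefold whose Fourier transform is not pseudoeffective. For every $k$ with $3\le k\le \dim B-3$, the conjecture fails on $B$, both for the pseudoeffective cones and for the nef cones.*

We do not decide the conjecture for $k=2$ and $k=n-2$.

Both proofs use the fact that a pseudoeffective class is a finite sum of limits of irreducible classes, each of which satisfies the Hodge index theorem. The resulting constraints on multidegrees are familiar from [BH] and [HHMWW]. For Theorem B we take a threefold whose multidegrees violate these constraints after Fourier transform. This alone would only obstruct irreducibility. The main step is to map a cover of the threefold to many Fermat curves, so that relations among one-forms force every summand of its class to retain certain ratios of multidegrees.

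Section 1 studies limits of irreducible classes, and §2 proves Theorem A. The relations among one-forms are developed in §3 and applied in §4 to prove Theorem B. Section 5 contains a complement and two questions.

## 1. Prime classes on an abelian variety

### Notation

Put $H=H^{1,0}(B)$, so that $H^*(B,\mathbf C)=\bigwedge(H\oplus\overline H)$. For $\phi\in\bigwedge^rH$ write $|\phi|^2=i^{r^2}\phi\overline\phi$. Sums of such forms are *semipositive*. They are *strongly positive* if the $\phi$ can be chosen decomposable.

A polarization $\theta$ gives $H$ a Hermitian metric. For a subspace $U\subseteq H$ with orthonormal basis $(u_j)$, set $\theta_U=\sum|u_j|^2$, so that $\theta=\theta_H$.

Let $G$ be the Hodge group of $B$ [BL, Ch. 17]. It is connected and preserves every rational sub-Hodge structure of $H^*(B)$. Its invariants are the linear combinations of Hodge classes.

A class $\alpha\in N_k(B)$ is a linear form on $\bigwedge^{2k}H^1(B)$. Since $H^1(\widehat B)=H^1(B)^*$, it is also an element of $H^{2k}(\widehat B)$. This element is $\widehat\alpha$. The transform is involutive and preserves the intersection pairing.

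We use freely the following facts from [DELV, §1]: the cones are invariant under isogeny, products of pseudoeffective classes are pseudoeffective, and all five cones coincide for divisors and for curves.

### Prime classes

Call a nonzero class *prime* if it is a limit of positive multiples of classes of irreducible subvarieties.

**Lemma 1.1.** *(i) Every pseudoeffective class is a finite sum of prime classes.*

*(ii) Let $\alpha\in N_d(B)$ be prime, with $d\ge2$, and let $\eta_1,\dots,\eta_{d-2}$ be semipositive $(1,1)$-forms. Then the symmetric form $Q(x,y)=\alpha\,\eta_1\cdots\eta_{d-2}\,xy$ on $H^{1,1}(B,\mathbf R)$ has at most one positive eigenvalue.*

*Proof.* The prime classes of $\theta$-degree one form a compact set. Its convex hull is compact, hence is a base of the pseudoeffective cone. This proves (i).

For Kähler classes on a connected projective manifold, (ii) is the mixed Hodge index theorem [DN]. Apply it on a resolution of an irreducible subvariety, and pass to the limit, first in the $\eta_j$ and then in $\alpha$. ∎

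The next statement is an analogue, for limit classes, of Ran's description of geometrically degenerate subvarieties [Ra].

**Proposition 1.2.** *Let $\alpha\in N_d(B)$ be prime, and let $\phi\in\bigwedge^dH$ be a nonzero decomposable form with $\alpha|\phi|^2=0$. Then there are a subspace $U\subseteq H$ and an integer $1\le r\le d$ such that*
$$\theta_U\in N^1(B),\qquad \phi\in{\textstyle\bigwedge^r}U\wedge{\textstyle\bigwedge^{d-r}}H,\qquad \alpha\cdot{\textstyle\bigwedge^r}U=0 .$$

*Proof.* The annihilator $\mathfrak a$ of $\alpha$ in $H^*(B,\mathbf C)$ is a bigraded $G$-stable ideal. Since $\alpha$ is strongly positive, a form $\psi\in\bigwedge^jH$ with $j\le d$ lies in $\mathfrak a$ if and only if $\alpha|\psi|^2\theta^{d-j}=0$.

In the $d$-plane defined by $\phi$, choose a minimal subspace $U_0$ whose determinant lies in $\mathfrak a$, and let $r=\dim U_0$. For decomposable $\psi\in\bigwedge^{r-1}H$, define a linear form on $H^{1,1}(B)$ by
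$$c_\psi(y)=\alpha|\psi|^2\theta^{d-r}y .$$
Fix a nonzero $\psi_0\in\bigwedge^{r-1}U_0$. Put $c=c_{\psi_0}\neq0$ and
$$U=\{u\in H: u\psi_0\in\mathfrak a\}=\{u\in H: c(|u|^2)=0\}\supseteq U_0 .$$

We first prove an exchange property. Suppose that $\psi=\chi\ell$ and $\psi'=\chi\ell'$ lie outside $\mathfrak a$, where $\chi$ is decomposable of degree $r-2$, and that $\chi\ell\ell'\in\mathfrak a$. Consider $Q(x,y)=\alpha|\chi|^2\theta^{d-r}xy$. Choose $t>0$ so that $z=|\ell|^2-t|\ell'|^2$ is $Q$-orthogonal to $\theta$. Then $Q(z,z)=0$ and $Q(\theta,\theta)>0$. By Lemma 1.1, $Q$ is negative semidefinite on $\theta^\perp$, so $z$ lies in its radical. Thus $c_\psi=t\,c_{\psi'}$.

Exchanging one factor at a time, we get $c_\psi\in\mathbf Rc$ for $\psi=\ell_1\cdots\ell_{r-1}$, whenever the $\ell_j\in U$ are close to the factors of $\psi_0$. This condition is real algebraic in the $\ell_j$, so it holds for all $\ell_j\in U$. By polarization there is a Hermitian form $\langle\ ,\ \rangle$ on $\bigwedge^{r-1}U$ with
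$$i^{(r-1)^2}\alpha\,\psi\overline{\psi'}\,\theta^{d-r}y=\langle\psi,\psi'\rangle\,c(y).\tag{1.1}$$
Taking $\psi=\psi'$ and $y=|u|^2$ with $u\in U$ shows that $\bigwedge^rU\subseteq\mathfrak a$.

It remains to prove that $\theta_U$ is algebraic. By minimality, $\langle\ ,\ \rangle$ is positive definite on $\bigwedge^{r-1}U_0$. The same holds on $\bigwedge^{r-1}U_1$ for every $r$-plane $U_1\subseteq U$ near $U_0$.

Let $\ell_1,\dots,\ell_r$ be a basis of such a plane. Let $X\in\operatorname{Lie}G$, and write $X\ell_j=u_j+\overline{v_j}$ with $u_j,v_j\in H$. Then
$$X(\ell_1\cdots\ell_r)=\sum_j(u_j+\overline{v_j})\psi_j\in\mathfrak a,$$
where the $\psi_j$ form a basis of $\bigwedge^{r-1}U_1$. Hence $\sum u_j\psi_j$ and $\sum\overline{v_j}\psi_j$ both lie in $\mathfrak a$.

Fix $l$, and choose $\psi$ with $\langle\psi_j,\psi\rangle=\delta_{jl}$. Multiply the two sums by $\overline\psi\,\overline{u_l}\,\theta^{d-r}$ and $\overline\psi\,v_l\,\theta^{d-r}$ respectively. By (1.1), $c(|u_l|^2)=c(|v_l|^2)=0$, so $u_l,v_l\in U$.

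The planes $U_1$ span $U$. Therefore $U\oplus\overline U$ is $G$-stable, and so is its orthogonal complement for the polarization. It follows that $\theta_U$ is $G$-invariant. By the Lefschetz theorem on $(1,1)$-classes, it lies in $N^1(B)$. ∎

## 2. Abelian varieties on which nef classes are pseudoeffective

This section proves Theorem A.

### Classes as operators

Identify real $(k,k)$-forms with Hermitian operators on $\bigwedge^kH$, by sending $|\phi|^2$ to the operator $\langle\,\cdot\,,\phi\rangle\phi$ for the metric given by $\theta$. Then:

- $\theta^k/k!$ is the identity.
- For a $(1,1)$-form $x$, the class $x\theta^{k-1}/(k-1)!$ is the derivation induced by $x$.
- For mutually orthogonal $U_i$, the class $\prod\theta_{U_i}^{a_i}/a_i!$ is the projector onto $\bigotimes\bigwedge^{a_i}U_i$.
- The image of a strongly positive operator is spanned by decomposable vectors.

For $\alpha\in N_k(B)$, let $T_\alpha$ be the operator with $\operatorname{tr}(T_\alpha\beta)=\alpha\cdot\beta$ for all $(k,k)$-forms $\beta$. It is the pull-back of $\widehat\alpha$ by the isogeny $B\to\widehat B$ attached to $\theta$. So $T:N_k(B)\to N^k(B)$ is an isomorphism, and it identifies the semipositive cones.

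We also recall Albert's classification [Mu, §21]. There is an isomorphism
$$\operatorname{End}(B)\otimes\mathbf R\simeq\prod_i M_{r_i}(\mathbf K_i),\qquad \mathbf K_i\in\{\mathbf R,\mathbf C,\mathbf H\},\tag{2.1}$$
under which the Rosati involution is conjugate transposition. Viewed as a space of operators on $H$, $N^1(B)$ is the self-adjoint part of this algebra. All factors coming from one isotypic component of $B$ have the same $r_i$. This number is $1$ exactly when the component is simple and its endomorphism algebra is a field or a totally definite quaternion algebra.

In particular, if $B$ is a product as in (b), then
$$N^1(B)=N^1(B_0)\oplus\mathbf R\theta_1\oplus\dots\oplus\mathbf R\theta_t,\tag{2.2}$$
where the $\theta_i$ are the projectors of an orthogonal decomposition of $H^{1,0}(B_1\times\dots\times B_s)$.

### Proof of Theorem A

Assume (a) and (b), and let $n_i$ be the rank of $\theta_i$ in (2.2). A nef class can be written as
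$$\beta=\sum_a\beta_a\prod_i\theta_i^{a_i},\qquad 0\le a_i\le n_i,\quad \beta_a\in N^{k-|a|}(B_0).$$
Intersect it with $\gamma\prod\theta_i^{n_i-a_i}$, where $\gamma$ is effective of dimension $k-|a|$ on $B_0$. Only the term indexed by $a$ contributes, so $\beta_a$ is nef. As $\dim B_0\le3$, each $\beta_a$ is pseudoeffective, and hence so is $\beta$.

Conversely, assume that $\operatorname{Psef}^k(B)=\operatorname{Nef}^k(B)$. The five cones then coincide in codimension $k$, and by duality in codimension $n-k$. Write $N=N^k(B)$, and let $N_+$ be its cone of positive semidefinite operators. Every element of $N_+$ is strongly positive, and $T(\operatorname{Psef}_k(B))=N_+$. Since also $N_+=\operatorname{Nef}^k(B)$, the cone $N_+$ is self-dual in $N$ for the trace form.

*Step 1: $N$ contains the spectral projectors of its elements.* Let $x\in N$, let $x_+$ be the nearest point of $N_+$, and put $x_-=x_+-x$. Then $\operatorname{tr}(x_+x_-)=0$, and $x_-\in N_+$ by self-duality. Hence $x_+x_-=0$, and $x_+$ is the positive part of the operator $x$.

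Apply this to $x-t\operatorname{Id}$ for all real $t$. The functions $\max(s-t,0)$ span all functions of $s$ on the finite spectrum of $x$, which proves the claim. In particular $N$ is closed under squaring, and therefore under $(x,y)\mapsto xyx$.

*Step 2: condition (b).* Replacing $k$ by $n-k$, we may assume in this step that $k\le n/2$. Let $d_i$ be the rank on $H$ of a diagonal matrix unit in the $i$-th factor of (2.1), and put $q=\sum\lfloor r_i/2\rfloor d_i$.

Pairing off diagonal matrix units gives an orthogonal decomposition $H=U_0\oplus U_1\oplus U_2$, with $\dim U_1=\dim U_2=q$ and all $\theta_{U_i}\in N^1(B)$. The corresponding off-diagonal units give a class $\lambda\in N^1(B)$ that kills $U_0$ and exchanges $U_1$ and $U_2$ isomorphically.

Suppose that $q\ge2$, and put $j=\min(k,q)\ge2$. Then $k-j\le\dim U_0$. Let $P\in N$ be the projector onto the nonzero space $\bigwedge^jU_1\otimes\bigwedge^{k-j}U_0$, and let $L\in N$ be the derivation induced by $\lambda$. By Step 1, $LPL\in N_+$.

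The image of $LPL$ consists of the vectors
$$L\phi=\sum_a\lambda(u_a)\wedge\iota_a\phi\ \in\ U_2\otimes{\textstyle\bigwedge^{k-1}}(U_0\oplus U_1),\qquad\phi\in\operatorname{im}P,$$
where $(u_a)$ is a basis of $U_1$ and $\iota_a$ denotes contraction with the dual basis. For $\phi\ne0$, the rank of this tensor is the dimension of the smallest $U'\subseteq U_1$ with $\phi\in\bigwedge^jU'\otimes\bigwedge^{k-j}U_0$. It is therefore at least $j\ge2$.

On the other hand, a nonzero decomposable $k$-vector in $U_2\otimes\bigwedge^{k-1}(U_0\oplus U_1)$ has tensor rank one, because its $k$-plane is stable under scaling $U_2$. So $LPL$ is nonzero and not strongly positive, a contradiction.

Thus $q\le1$. At most one factor of (2.1) has $r_i\ge2$. If there is one, it accounts for a whole isotypic component $B_0$, of dimension $r_id_i\le3$. This proves (b).

*Step 3: condition (a).* Let $D\subseteq N$ be the span of the products of divisors. By (2.2),
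$$D=\bigoplus_a N^{k-|a|}(B_0)\prod_i\theta_i^{a_i},$$
and these summands act on mutually orthogonal subspaces.

Each $N^j(B_0)$ is closed under squaring of operators. This is clear for $j=0$, $1$ and $\dim B_0$. If $\dim B_0=3$, then $N^2(B_0)=\theta N^1(B_0)$, and $\theta x$ acts on $\bigwedge^2H^{1,0}(B_0)\simeq H^{1,0}(B_0)^*$ as the transpose of $\operatorname{tr}(x)\operatorname{Id}-x$. This settles the remaining case. Hence $D$ contains every polynomial in each of its elements.

Let $\alpha$ span an extremal ray of $\operatorname{Psef}_k(B)$. It is prime by Lemma 1.1. By Step 1 we may scale it so that $P=T_\alpha$ is a projector. Since $\operatorname{Id}-P\in N_+$ is strongly positive, $\ker P$ is spanned by decomposable vectors. Applying Proposition 1.2 to these vectors gives
$$\ker P=\sum_\nu{\textstyle\bigwedge^{r_\nu}}U_\nu\wedge{\textstyle\bigwedge^{k-r_\nu}}H,\qquad\theta_{U_\nu}\in N^1(B).$$
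This is the image of the semipositive operator $\delta=\sum_\nu\theta_{U_\nu}^{r_\nu}\theta^{k-r_\nu}\in D$. So $P$ is the projector onto $\ker\delta$, and is a polynomial in $\delta$. Thus $P\in D$. As such operators $P$ span $N$, we conclude that $N=D$. ∎

## 3. One-forms on the Fermat curve of degree ten

We now prepare the proof of Theorem B, by constructing chains of two-term relations among one-forms.

### Labels and relations

Let $C$ be the Fermat curve with function field $\mathbf C(t^{1/10},(1-t)^{1/10})$. A *label* is a triple $abc$ of nonzero residues modulo $10$ with sum zero. We attach its entries to the points $0,1,\infty$, in this order.

Under the action of $\mu_{10}^2$, the space $H^1(C,\mathbf C)$ splits into lines $L_{abc}$, one for each label [G, Appendix]. If $a,b,c$ are positive integers with sum $10$, then $L_{abc}$ is spanned by the holomorphic form
$$t^{a/10}(1-t)^{b/10}\,\frac{dt}{t(1-t)} .$$

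The group $\operatorname{Aut}(\mathbf C)$ acts on the coefficients of cohomology, and multiplies labels by the units modulo $10$. Each orbit of labels has four elements and defines an abelian surface with complex multiplication by $\mathbf Q(\zeta_5)$. All CM types of this field are conjugate, so $\operatorname{Jac}(C)$ is isogenous to $J^{18}$.

Fix an algebraic closure $\Omega$ of $\mathbf C(y_1,y_2,y_3)$. We work in the direct limit of the cohomology rings of the smooth projective threefolds $Z$ with $\mathbf C(Z)\subset\Omega$. The transition maps are injective. A nonconstant $f\in\Omega$ gives a morphism $Z\to C$ with $t=f$, for suitable $Z$. Let $f_{abc}$ be the pull-back of $L_{abc}$. This line does not depend on the choice of tenth roots.

For algebraically independent $f,g$, define the involution
$$\Phi(f,g)=\Big(\frac{f(1-g)}{g(1-f)},\ \frac{1-g}{1-f}\Big).$$

**Lemma 3.1.** *The following equalities of lines hold, where $*$ stands for the entry determined by the other two.*

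*(R1) $f_{abc}=(1-f)_{bac}=(1/f)_{cba}$.*

*(R2) $\big(\frac{1+w}2\big)_{aa*}=(w^2)_{5a*}$ for $a\ne0,5$.*

*(R3) $f_{a*b}\wedge g_{c*d}=u_{a*c}\wedge v_{b*d}$ for $(u,v)=\Phi(f,g)$, provided that $(a,b,c,d)$ is, modulo $10$, a unit multiple of a quadruple of positive integers with sum $10$.*

Relation (R2) underlies Legendre's duplication formula. Relation (R3) underlies Dirichlet's integral and the inductive structure of Fermat surfaces [SK]. For its connection with pentagon identities, see [K].

*Proof.* Using $\operatorname{Aut}(\mathbf C)$, we may assume that all the forms are holomorphic. Then (R1) is a change of variable, and both sides of (R2) are spanned by $(1-w^2)^{a/10-1}dw$.

For (R3), write $f=-x/y$ and $g=-z/w$ with $x+y+z+w=0$. Then $u=-x/z$ and $v=-y/w$. In the chart $w=1$, both sides are spanned by
$$x^{a/10}y^{b/10}z^{c/10}\,\frac{dx\wedge dy}{xyz}.\qquad∎$$

We will use (R3) for unit multiples of
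$$(2,2,2,4),\quad(2,3,4,1),\quad(5,3,1,1),\quad(2,3,6,9)=3\cdot(4,1,2,3),\quad(5,3,6,6)=3\cdot(5,1,2,2).$$

### Frames

A *frame* is an unordered triple of algebraically independent functions, each with a label. A *move* either negates one label, or replaces one or two members of a frame according to Lemma 3.1. Moves generate an equivalence relation $\sim$, which is preserved when all labels are multiplied by the same unit. Members that do not change are omitted from the notation.

Call a label *white* if it is a permutation of $\pm226$, and *black* if it is a permutation of $\pm442$. Its *mark* is the point of $\{0,1,\infty\}$ that carries the unrepeated entry. We write $f^\circ$ or $f^\bullet$ for a function with a white or black label. A frame is *standard* if it has two white labels and one black label.

**Lemma 3.2.** *Any two standard frames on the same three functions are equivalent.*

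*Proof.* For independent $u_1,u_2$, define $u_{j+1}=(1-u_j)/u_{j-1}$. This classical recurrence has period five, with
$$u_3=\frac{1-u_2}{u_1},\qquad u_4=\frac{u_1+u_2-1}{u_1u_2},\qquad u_5=\frac{1-u_1}{u_2}.$$
One has $\Phi(1-u_1,u_2)=(1-u_4,u_3)$. So (R1), together with (R3) for $(2,2,2,4)$ and for $7\cdot(2,2,2,4)$, gives
$$(u_1^\circ,u_2^\bullet)\sim(u_3^\bullet,u_4^\circ),\qquad(u_1^\bullet,u_2^\circ)\sim(u_3^\circ,u_4^\bullet),\tag{3.1}$$
with all marks at $0$. Five iterations exchange the colors of $u_1$ and $u_2$. By (R1), we can therefore exchange the colors of any white and black pair while keeping their marks.

It remains to change the mark of a white member. Let $(u,v)=\Phi(f,g)$. Since $659=-451$, relation (R3) for $(2,3,6,9)$ and $(2,3,4,1)$ gives
$$(u_{226},v_{389})\sim(f_{253},g_{451})\sim(u_{244},v_{361}).\tag{3.2}$$
The outer equivalence holds for every independent pair $(u,v)$. Apply it to the six transforms of $u$ under (R1). We find that $u^\circ$ marked at $P$, together with $v_{389}$, is equivalent to $u^\bullet$ marked at $Q$, together with $v_{361}$, whenever $P\neq Q$. Hence, in the presence of a member labeled $389$, the mark of a white member can be changed freely.

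Now take a standard frame $(f^\circ,g^\bullet,h^\circ)$. By (R1) and (R2), its first two members can be replaced by members labeled $253$ and $451$. By (3.2), these can be replaced by members labeled $226$ and $389$. Change the mark of $h$, and then undo the moves on the first two members. ∎

Write $\langle f,g,h\rangle$ for the equivalence class of the standard frames on $f,g,h$. It is symmetric in its entries.

**Proposition 3.3.** *The class $\langle f,g,h\rangle$ is unchanged when $f$ is replaced by any of*
$$1-f,\quad 1/f,\quad fg,\quad -f,\quad f\pm g,\quad 2f,\quad f\sqrt g .$$
*Moreover $\langle f,g,h\rangle=\langle f+g,\sqrt{fg},h\rangle$.*

*Proof.* The first two substitutions come from (R1). Three iterations of (3.1) replace $(u_1,u_2)$ by $(u_2,u_3)$. With $u_1=1/f$ and $u_2=1-g$, this gives $f\mapsto fg$. We may thus multiply or divide $f$ by $g$, $1-g$ and $1-1/g$. Since $g(1-1/g)/(1-g)=-1$ and $g(1-f/g)=g-f$, we obtain $f\mapsto-f$ and $f\mapsto f\pm g$.

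Next let $(u,v)=\Phi(s,g)$. Direct substitution gives
$$\Phi(s/g,\,1/g)=\Big(\frac u{u-1},\ \frac v{v-1}\Big).$$
The map $t\mapsto t/(t-1)$ exchanges the last two entries of a label, and $569=-541$. So (R3) for $(5,3,6,6)$ and $(5,3,1,1)$ gives
$$(s_{523},g_{686})\sim(u_{596},v_{316})\sim\Big(\big(\tfrac u{u-1}\big)_{541},\big(\tfrac v{v-1}\big)_{361}\Big)\sim\big((s/g)_{523},g_{181}\big).$$
Put $s=w^2$ and $g=r^2$. By (R1) and (R2),
$$g_{181}=\Big(\frac1{1-g}\Big)_{118}=\Big(\frac{(1+g)^2}{(1-g)^2}\Big)_{514}=\Big(\frac{(1+g)^2}{4g}\Big)_{541}=\Big(\frac{(1+r)^2}{4r}\Big)_{442}.$$
Also $(w^2)_{523}=\big(\frac{1+w}2\big)_{226}$, and the label $686$ is black. Therefore
$$\Big\langle\frac{1+w}2,\ r^2,\ h\Big\rangle=\Big\langle\frac{1+w/r}2,\ \frac{(1+r)^2}{4r},\ h\Big\rangle.\tag{3.3}$$

The right side is unchanged by $(w,r)\mapsto(w/r^2,1/r)$. So on the left we may multiply or divide $w$ by $g$. This is the substitution $f\mapsto fg+(1-g)/2$. Dividing by $g$, and using the permitted substitution $g\mapsto1/g-1$, we get $f\mapsto f+g/2$.

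The sequence
$$(f,g)\mapsto(f+2g,g)\mapsto(f+2g,-f/2)\mapsto(2g,-f/2)$$
now shows that $\langle f,g,h\rangle=\langle f/2,2g,h\rangle$. Hence
$$\langle f,g,h\rangle=\langle f,g/f,h\rangle=\langle f/2,2g/f,h\rangle=\langle f/2,g,h\rangle .$$

With multiplication by $2$ available, (3.3) simplifies to
$$\langle w,r^2,h\rangle=\langle w/r,\ r+1/r,\ h\rangle.\tag{3.4}$$
Apply (3.4), and then its inverse with the first and third entries exchanged. This gives $\langle w,r^2,h\rangle=\langle w/r,r^2,hr\rangle$. Thus
$$\langle w,r^2,h\rangle=\langle w,r^2,h/w\rangle=\langle w/r,r^2,hr/w\rangle=\langle w/r,r^2,h\rangle,$$
which yields $f\mapsto f\sqrt g$.

Finally, apply (3.4) with $w=f$ and $r=f/\sqrt{fg}$:
$$\langle f,g,h\rangle=\langle f,f/g,h\rangle=\Big\langle\sqrt{fg},\frac{f+g}{\sqrt{fg}},h\Big\rangle=\langle\sqrt{fg},f+g,h\rangle .\qquad∎$$

## 4. 3-cycles on the powers of a CM abelian surface

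### The threefold

Define $x_1,x_2\in\Omega$ by
$$x_1+x_2=y_1+y_2+y_3,\qquad x_1x_2=y_1y_2y_3,$$
and let $F=\mathbf C(x_1,x_2,y_1,y_2,y_3)$. Given $x_i,y_j,y_k$ with $j\ne k$, these equations form a nonsingular linear system in the other two variables. Given the three $y$'s, or given $x_1,x_2,y_j$, they determine the other two variables up to order. So any three of the five functions are independent, and
$$[F:\mathbf C(y_1,y_2,y_3)]=[F:\mathbf C(x_1,x_2,y_j)]=2,\qquad[F:\mathbf C(x_i,y_j,y_k)]=1.\tag{4.1}$$

For $\{j,k,l\}=\{1,2,3\}$, Proposition 3.3 gives
$$\begin{aligned}\langle x_1,x_2,y_j\rangle&=\langle y_1+y_2+y_3,\sqrt{y_1y_2y_3},y_j\rangle\\&=\langle y_k+y_l,\sqrt{y_ky_l},y_j\rangle=\langle y_1,y_2,y_3\rangle.\end{aligned}\tag{4.2}$$

Choose chains of moves realizing (4.2), and realizing Lemma 3.2 for each triple among our five functions. Let $\mathcal S$ be the finite set of functions that occur in these chains. Take a smooth projective threefold $Z$ on which every $f\in\mathcal S$ defines a morphism to $C$. We obtain a morphism
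$$\pi:Z\longrightarrow B=\operatorname{Jac}(C)^{\mathcal S}.$$

The space $H^{1,0}(B)$ has a basis of eigenforms $\omega_e$, indexed by the set $E$ of pairs consisting of a function in $\mathcal S$ and a label up to sign. Normalize these forms by $\int_C|\omega_e|^2=1$. Each $\omega_e$ and $\overline{\omega_e}$ is an eigenvector of $G$, and each $|\omega_e|^2$ is invariant.

For $\gamma\in N_3(B)$ and a three-element set $I\subset E$, put
$$p_I(\gamma)=\gamma\cdot\prod_{e\in I}|\omega_e|^2 .$$
If the functions $f,g,h$ underlying $I$ are algebraically dependent, then $p_I(\pi_*[Z])=0$. Otherwise it is the degree of $Z\to C^3$, namely $10^{-6}[\mathbf C(Z):\mathbf C(f,g,h)]$. In particular $\pi(Z)$ is a threefold. Let $\alpha$ be the positive multiple of its class for which
$$p_I(\alpha)=[F:\mathbf C(f,g,h)]$$
whenever $f,g,h$ are independent and lie in $F$.

**Theorem 4.1.** *The class $\widehat\alpha\in N^3(\widehat B)$ is not pseudoeffective.*

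### Two consequences of the Hodge index theorem

Let $(\overline{\eta_e},\eta_e)$ be the basis of $H^1(\widehat B,\mathbf C)$ dual to $(\omega_e,\overline{\omega_e})$. The $\eta_e$ are holomorphic. For $R\subseteq E$ put $\vartheta_R=\prod_{e\in R}|\eta_e|^2$, and rescale the integral on $\widehat B$ so that $\int\vartheta_E=1$. Then
$$p_I(\gamma)=\int\widehat\gamma\,\vartheta_{E\setminus I}.\tag{4.3}$$
In particular $p_I(\gamma)\ge0$ when $\widehat\gamma$ is pseudoeffective.

**Lemma 4.2.** *Suppose that $\alpha=\sum\gamma_j$, with all $\widehat{\gamma_j}$ prime. If two frames $I,I'\subset E$ differ by a move, then for every $j$*
$$\frac{p_I(\gamma_j)}{p_I(\alpha)}=\frac{p_{I'}(\gamma_j)}{p_{I'}(\alpha)}.$$

*Proof.* Negating a label does not change $I$. For the other moves, $I=K\cup S$ and $I'=K'\cup S$, where $K,K',S$ are pairwise disjoint and $|K|=|K'|\le2$. Lemma 3.1 provides monomials $\mu$ and $\mu'$, with one factor $\omega_e$ or $\overline{\omega_e}$ for each $e$ in $K$ and $K'$ respectively, and a constant $c$ such that
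$$\pi^*\mu=c\,\pi^*\mu'\ne0 .$$

The kernel of $\pi^*$ is a rational sub-Hodge structure. So $\mu$ and $\mu'$ have the same Hodge type, and $G$ acts on them by the same character $\chi$. In case (R3), $\chi$ is nontrivial, because an $\operatorname{Aut}(\mathbf C)$-conjugate of $\mu$ has type $(2,0)$.

Choose $\epsilon$ so that $\epsilon\mu\overline\mu=\prod_{e\in K}|\omega_e|^2$. For $\gamma\in N_3(B)$, consider the Hermitian form $\epsilon\,\gamma\,x\overline y\prod_{e\in S}|\omega_e|^2$ on the span of $\mu$ and $\mu'$. Its matrix has the shape
$$M_\gamma=\begin{pmatrix}p_I(\gamma)&w\\ \overline w&p_{I'}(\gamma)\end{pmatrix}.$$
We claim that $M_\gamma$ is positive semidefinite when $\widehat\gamma$ is prime.

Let $\nu,\nu'$ be the monomials on $\widehat B$ dual to $\mu,\mu'$. Put $R=E\setminus(K\cup K'\cup S)$ and $Q(x,y)=\int\widehat\gamma\,\vartheta_R\,xy$. Up to a constant of modulus one, the form $Q(x,\overline y)$ on the span of $\nu,\nu'$ is Hermitian, with diagonal entries $p_{I'}(\gamma),p_I(\gamma)$ and off-diagonal entries of modulus $|w|$. It suffices to show that this form is semidefinite.

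If $\nu,\nu'$ are holomorphic or antiholomorphic, this follows from the strong positivity of $\widehat\gamma$. Otherwise they have type $(1,1)$, and $\chi\neq1$. As $G$ is connected, $\chi^2\ne1$. Since $Q$ is $G$-invariant, $Q(x,x)=0$ for every $x$ in their span. The real and imaginary parts of $x$ are therefore $Q$-orthogonal and have equal squares. By Lemma 1.1(ii), these squares are nonpositive. So $Q(x,\overline x)\le0$, which proves the claim.

Finally, $M_\alpha=\sum M_{\gamma_j}$ has rank one, because $\pi^*(\mu-c\mu')=0$. Hence every $M_{\gamma_j}$ is a multiple of $M_\alpha$. ∎

The next lemma is standard in the study of multidegrees; compare [BH] and [HHMWW, §§2–3].

**Lemma 4.3.** *Let $\widehat\gamma$ be prime, write $p_I=p_I(\gamma)$, and let $T=\{a,b,c,d,e\}$ be a five-element subset of $E$. The symmetric matrix indexed by $T$, with zero diagonal and off-diagonal entries $p_{T\setminus\{i,j\}}$, has at most one positive eigenvalue. If $p_{abc}=0$, then*
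$$p_{acd}\,p_{bce}=p_{ace}\,p_{bcd}.\tag{4.4}$$

*Proof.* By (4.3), the entries are $\int\widehat\gamma\,\vartheta_{E\setminus T}|\eta_i|^2|\eta_j|^2$, so Lemma 1.1(ii) applies. The principal submatrix on $a,b,d,e$ has trace zero and at most one positive eigenvalue, so its determinant is nonpositive. When $p_{abc}=0$, this determinant is $(p_{acd}p_{bce}-p_{ace}p_{bcd})^2$. ∎

### Proof of Theorem 4.1

Suppose that $\widehat\alpha$ is pseudoeffective. By Lemma 1.1, $\alpha=\sum\gamma_j$ with all $\widehat{\gamma_j}$ prime. Fix one summand $\gamma$, and write $p$ for its coefficients.

By Lemmas 3.2 and 4.2, $p$ takes a single value $q(f,g,h)$ on the standard frames over any triple $f,g,h$ among our five functions. By (4.1), (4.2) and Lemma 4.2, there is $t\ge0$ with
$$q(y_1,y_2,y_3)=q(x_1,x_2,y_j)=2t\qquad(j=1,2,3).$$
Put $s_i=\sum_{j<k}q(x_i,y_j,y_k)$. We will show that
$$s_1+s_2\ge4\sqrt3\,t.\tag{4.5}$$

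We may assume that $t>0$. From now on, take all marks at $0$. A coefficient $p_I(\alpha)$ vanishes when $I$ contains both $f^\circ$ and $f^\bullet$. Since the coefficients of all summands are nonnegative, $p_I(\gamma)$ vanishes too.

Apply (4.4) with $(a,b,c,d,e)=(y_1^\circ,y_1^\bullet,y_3^\circ,y_2^\circ,y_2^\bullet)$. This gives
$$p(y_1^\circ,y_2^\circ,y_3^\circ)\,p(y_1^\bullet,y_2^\bullet,y_3^\circ)=4t^2 .$$
So $p(y_1^\circ,y_2^\circ,y_3^\circ)=2t\rho$ for some $\rho>0$. A second application, with $(a,b,c,d,e)=(y_j^\circ,y_j^\bullet,y_k^\circ,x_1^\circ,y_l^\circ)$, gives
$$p(x_1^\circ,y_j^\circ,y_k^\circ)=\rho\,q(x_1,y_j,y_k).$$

Now take $T=\{x_1^\circ,x_2^\bullet,y_1^\circ,y_2^\circ,y_3^\circ\}$ in Lemma 4.3. Restrict the symmetric form to the span of the first two basis vectors and the sum of the last three. Its matrix becomes
$$\begin{pmatrix}0&2t\rho&s_2\\2t\rho&0&\rho s_1\\ s_2&\rho s_1&12t\end{pmatrix}.$$
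The upper left $2\times2$ block has signature $(1,1)$, and the whole matrix has at most one positive eigenvalue. Its determinant $4t\rho^2(s_1s_2-12t^2)$ is therefore nonnegative. This implies (4.5).

Add the inequalities (4.5) over all summands $\gamma_j$. By (4.1), the values of $t$ add up to $1$, and those of each $s_i$ add up to $3$. We obtain $6\ge4\sqrt3$, which is false. ∎

### Proof of Theorem B

Put $m_0=18|\mathcal S|$. The Fourier transform exchanges push-forward by an isogeny with pull-back by the dual isogeny. So Theorem 4.1 gives an irreducible threefold $Y\subset J^{m_0}$ such that $\widehat{[Y]}$ is not pseudoeffective.

Let $m\ge2m_0$, and write $J^m=J^{m_0}\times B'$. For $3\le k\le m$, choose an irreducible subvariety $W\subset B'$ of dimension $k-3$. The transform of $[Y\times W]$ is $\widehat{[Y]}\times\widehat{[W]}$, and $\widehat{[W]}$ is nonzero and strongly positive. Multiply by the complementary power of an ample class on $\widehat{B'}$ and project to the first factor. The result is a positive multiple of $\widehat{[Y]}$. These operations preserve pseudoeffectivity, so the transform of $[Y\times W]$ is not pseudoeffective.

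This disproves the statement on pseudoeffective cones for $3\le k\le m$. Since $J^m$ is self-dual and the transform is involutive, the statements for $k$ and $2m-k$ are equivalent. So it fails for all $3\le k\le2m-3$. As the transform preserves the intersection pairing, the statement on nef cones fails in the same range. ∎

## 5. Complements and questions

In both families of [DELV], the pseudoeffective cones are generated by products of nef divisors. This also fails on $J^m$.

**Corollary 5.1.** *For $m$ sufficiently large and $3\le k\le m$, the cone $\operatorname{Psef}_k(J^m)$ is strictly larger than the closed convex cone generated by products of nef divisor classes.*

*Proof.* Let $H=H_1\oplus H_2$ be the eigenspace decomposition under $\mathbf Q(\zeta_5)$. The nef divisor classes are the sums of forms $|\ell|^2$ with $\ell\in H_1\cup H_2$. The transform of a product of such forms is a nonnegative multiple of a product of the same kind on the dual variety, and is therefore pseudoeffective. The class $[Y\times W]$ constructed above thus lies outside the cone they generate. ∎

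Our argument needs three independent functions, and leaves one case of the conjecture open.

**Problem 5.2.** Does the Fourier transform identify $\operatorname{Psef}_2(B)$ with $\operatorname{Psef}^2(\widehat B)$ for every abelian variety $B$?

It also relies on complex multiplication, through the Fermat curve.

**Problem 5.3.** Does the Fourier transform preserve the pseudoeffective cones of all powers of a very general abelian surface?
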